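\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ff}{{\mathbb F}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\aaa}{{\mathbb A}}
\newcommand{\EE}{{\mathbb M}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\hii}{{\mathcal X}}
\newcommand{\whii}{\widetilde{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\Ch}{\op{Ch}}
\newcommand{\CH}{\op{CH}}
\newcommand{\DM}{\op{DM}}
\newcommand{\SH}{\op{SH}}
\newcommand{\Num}{\op{Num}}
\newcommand{\Mod}{\op{Mod}}
\newcommand{\Ind}{\op{Ind}}
\newcommand{\Spc}{\op{Spc}}
\newcommand{\Spec}{\op{Spec}}
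\newcommand{\Th}{\op{Th}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MBP}{\mathrm{MBP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The structure of local motivic categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To a finitely generated field extension $E/k$, Vishik attached a local version $\DM(E/k;\ff_p)$ of the Voevodsky category. We determine the structure of these categories for all such extensions of a flexible field, and for all primes. Each is governed by a rigid abelian tensor category $\cA(E/k)$ with finite $\Hom$ groups and enough projectives, which has a faithful exact tensor functor to numerical motives over $E$. Local Brown--Peterson motives form the derived category of $\Ind\cA(E/k)$. Local Voevodsky motives are the modules over one algebra in it, whose underlying object is a sum of Tate objects. We deduce a formula for the local motivic cohomology of every smooth projective variety, identify the Balmer spectrum of the local category with that of its algebraic model, and attach a $J$-invariant to every geometrically connected variety.
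\end{abstract}

\section{Introduction}

Mixed motives are expected to form the derived category of a rigid abelian tensor category, so that questions about algebraic cycles become questions about representations. With rational coefficients this is a central open problem. With finite coefficients nothing so simple can hold globally, and even the $\Hom$ groups of the Voevodsky category $\DM(k;\ff_p)$ are often infinite.

In \cite{Iso} Vishik proposed to study this category through its \emph{local} versions $\DM(E/k;\ff_p)$, one for each finitely generated extension $E/k$. The local category is obtained by killing the varieties that stay anisotropic over $E$ and then tensoring with the \v{C}ech simplicial scheme of a model of $E$. The idea is that over a \emph{flexible} field these categories should be small enough to be understood completely.

Most later work concerns the trivial extension, that is, the \emph{isotropic} category. Vishik proved that isotropic Chow motives coincide with numerical ones \cite{Num}. Tanania described cellular isotropic spectra and Brown--Peterson modules for $p=2$ \cite{Ta1,Ta2}. The tensor triangular geometry was studied in \cite{DV,Sp}. For a non-trivial extension there is new structure, since one has to record how cycles descend from $E$ to $k$. Two special cases indicate its nature. For finite extensions it is the modular representation theory of the Galois group, as in the work of Balmer and Gallauer \cite{BG}. For twisted flag varieties it is the $J$-invariant \cite{ViJ,PSZ,LSZ}, which Petrov and Semenov interpreted as a Hopf algebra \cite{PS}. In both cases a group is given in advance.

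We show that such a representation theory exists for \emph{every} finitely generated extension, and that it controls the local motives of \emph{all} varieties. Our Main Theorem \ref{main} constructs a rigid abelian tensor category $\cA=\cA(E/k)$ and an equivalence
\[
\DM(E/k;\ff_p)\simeq\Mod_\Lambda\big(D(\Ind\cA)\big).
\]
The algebra $\Lambda$ is a sum of Tate objects, one for each finite set of Milnor operations. The category $D(\Ind\cA)$ itself is the local category of Brown--Peterson motives, which therefore has a motivic $t$-structure. The heart $\cA$ has a faithful exact tensor functor to the semisimple category of numerical motives over $E$, and it is Tannakian for $p=2$.

Several consequences follow. All $\Hom$ groups between geometric local motives are finite. For smooth projective varieties they are computed by a complex of numerical cycles. The Balmer spectrum of the geometric local category is that of the subcategory of $D^b(\cA)$ generated by Chow motives. We get a similar algebraic description of the part of the global Balmer spectrum on which the $E$-anisotropic varieties vanish (Corollary \ref{global}). Finally, the factorization which defines the $J$-invariant of a flag variety has a counterpart for any geometrically connected variety over any field of characteristic zero (Corollary \ref{Jcor}).

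These results do not describe the whole Balmer spectrum of $\DM_{gm}(k;\ff_p)$. Homologically trivial projectors, such as the one found by Ottem \cite{Ot}, are invisible in all the categories considered here. Also, we reduce the local spectrum to representation theory, but we do not compute it for a general $\cA$.

The proof has two parts. The first is Theorem \ref{pure}: after the $E$-anisotropic varieties are killed, the Brown--Peterson cohomology of a smooth projective variety consists only of cycles, taken modulo numerical equivalence \emph{over $E$}. From \cite{Iso,Num} we borrow the idea of turning a class into a complete intersection by a blow-up and then making this intersection generic. To apply it in all bi-degrees we represent classes by morphisms to affine quadrics \cite{ADF,AHW}, and we use simplices whose boundary at infinity is anisotropic. The second part is Proposition \ref{split}: tensoring with the motive of a model of $E$ splits every morphism of local Chow motives. The passage from such a splitting object to an abelian category follows Benson--Etingof--Ostrik \cite{BEO} and Coulembier \cite{Co}.

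Section \ref{coh} computes the cohomology, and Section \ref{modules} turns this into a description of categories. Section \ref{abelian} contains the Main Theorem, and Section \ref{J} treats the $J$-invariant. The geometric arguments are collected in Section \ref{aux}, which uses from the earlier sections only the definitions and Lemma \ref{easy}.

\subsection{Notations and conventions}

All fields have characteristic zero, $p$ is a fixed prime, and $\Ch=\CH/p$. A scheme of finite type over a field is \emph{anisotropic} if $p$ divides the degrees of all its closed points, and \emph{isotropic} otherwise. For smooth varieties this is a birational property, by the moving lemma for zero-cycles. So it also makes sense for finitely generated field extensions.

We write $T$ for the unit motive, $N\{w\}=N(w)[2w]$, and $h(X)=M(X)^\vee$. For a finite set $I$ of non-negative integers we put
\[
w_I=\sum_{i\in I}(p^i-1).
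\]
The category of Chow motives over $E$ with $\ff_p$-coefficients modulo numerical equivalence is $\Num(E)$. It is semisimple and has finite $\Hom$ groups \cite{Num}. Triangulated categories are regarded as stable $\infty$-categories, and $t$-structures are homological.

We identify $\DM(k;\ff_p)$ with the category of $H\ff_p$-modules in $\SH(k)$ \cite{RO}. The cohomology of a singular $k$-scheme is defined by pulling the spectrum back to it. We use the six operations and cdh descent \cite{CD}, and the Gysin maps of oriented theories \cite{De}. We also use the following results.

\begin{itemize}
\item[(A)] Over a flexible field, a numerically trivial class in $\Ch(X)$, with $X$ smooth projective, is a push-forward from an anisotropic smooth projective variety \cite[Theorem 1.2]{Num}.
\item[(B)] For smooth $X$, one has $\MGL^{2n+i,n}(X)=0$ for $i>0$, and $\MGL^{2*,*}(X)\otimes_{\mathbb L}{\mathbb Z}=\CH^*(X)$, where $\mathbb L$ is the Lazard ring. If $a_1,a_2,\ldots$ are homogeneous polynomial generators of ${\mathbb L}_{(p)}$, then $H\ff_p=\MGL_{(p)}/(p,a_1,a_2,\ldots)$. See \cite{LM,Le,Ho}.
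\item[(C)] The Brown--Peterson spectrum $\MBP$ is a retract of $\MGL_{(p)}$ as a homotopy commutative ring. As a module over it, $\MGL_{(p)}$ is free on the monomials in those $a_i$ for which $i+1$ is not a power of $p$. This is Quillen's splitting; see \cite{Ve}.
\end{itemize}

\subsection{Flexible pairs}

\begin{definition}
An extension $E/k$ is a \emph{flexible pair} if $k=k_0(t_1,t_2,\ldots)$ and $E=E_0(t_1,t_2,\ldots)$, where $E_0/k_0$ is some field extension and the $t_i$ are algebraically independent over $E_0$.
\end{definition}

Every finitely generated extension of a flexible field is a flexible pair. Any finite collection of geometric data over $k$ involves only finitely many $t_i$. We call coefficients \emph{generic} if they are distinct variables $t_i$ which have not been used so far. A $k$-scheme $Y$ is \emph{$E$-anisotropic} if $Y_E$ is anisotropic. By Statement \ref{generic}, a generic hypersurface of degree $p$ is $E$-anisotropic, and so is a generic diagonal one.

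\section{Local cohomology of projective varieties}\label{coh}

Fix a flexible pair $E/k$. For a smooth projective $Q$, let $\hii_Q\in\SH(k)$ be the spectrum of its \v{C}ech simplicial scheme. Put
\[
C_Q=\op{Cone}(Q_+\to S^0),\qquad
\whii_Q=\op{Cone}(\hii_Q\to S^0)=\op{colim}_m C_Q^{\wedge m}.
\]
Let $\whii=\whii_{E/k}$ be the colimit of the $\whii_Q$ over all $E$-anisotropic smooth projective $Q$. It is an idempotent commutative algebra. We consider the ring spectra
\[
\EE=\MGL\wedge\whii,\qquad \BB=\MBP\wedge\whii,\qquad \HH=H\ff_p\wedge\whii .
\]

If $E=k(P)$ with $P$ smooth, projective and connected, then the local category of \cite[Section 2]{Iso} is
\begin{equation}\label{localcat}
\DM(E/k;\ff_p)=\hii_P\wedge\Mod_\HH .
\end{equation}
In \cite{Iso} one kills only those $E$-anisotropic $Q$ over whose function fields $P$ is isotropic. The result is the same, since $\hii_Q\wedge\hii_P=\hii_{Q\times P}$.

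\begin{lemma}\label{easy}
Let $X$ be smooth projective, and let $R$ be $\MGL$, $\MBP$ or $H\ff_p$.
\begin{itemize}
\item[$(1)$] The group $(R\wedge\whii)^{2n+i,n}(X)$ is zero for $i>0$. For $i=0$ it is the quotient of $R^{2n,n}(X)$ by the push-forwards from $X\times Q$, for all $E$-anisotropic smooth projective $Q$.
\item[$(2)$] For a suitable choice of the generators $a_i$, the elements $p$ and $a_{p^r-1}$ vanish in $\EE$. In particular, $\BB$ is a retract of $\EE$.
\item[$(3)$] $\BB^{2n,n}(X)=\HH^{2n,n}(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
The spectrum $\whii_Q$ has an exhaustive filtration with quotients $\Sigma^mQ^m_+$, $m\geq0$. By duality, the $m$-th quotient contributes a group $R^{2n'+m+i,n'}(X\times Q^m)$, which is zero for $m+i>0$. This gives (1).

A generic hypersurface of degree $p$ in $\pp^{p^r}$ is $E$-anisotropic. Its class is $p$ for $r=0$, and it can be taken as $a_{p^r-1}$ for $r>0$. This gives (2). The images of these classes generate the ideal $(p,v_1,v_2,\ldots)$ of the coefficient ring of $\MBP$. So (3) follows from (1) and (B).
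\end{proof}

\begin{definition}
For smooth projective $X$, let $\Ch^*_{E/k}(X)$ be the image of $\Ch^*(X)\to\Ch^*_{Num}(X_E)$. It is a finite group.
\end{definition}

\begin{theorem}\label{pure}
Let $X$ be smooth projective. Then $\EE^{2n-j,n}(X)=\BB^{2n-j,n}(X)=0$ for $j\neq0$, and
\[
\BB^{2n,n}(X)=\Ch^n_{E/k}(X).
\]
\end{theorem}

For $E=k$ the last equality amounts to (A). For $E=k$, $p=2$ and $X$ a point, the vanishing is due to Tanania \cite{Ta1}.

Call a $k$-scheme \emph{$E$-compact} if it is open in a projective scheme and the complement is $E$-anisotropic. The geometric input for the theorem is Proposition \ref{key}. It says that, for $U$ smooth and $E$-compact, a map $\Sigma^j\Th_U(\xi)\to S^0$ vanishes in $\EE$-cohomology if $j>0$, and also if $j=0$ and the map vanishes isotropically over $E$.

\begin{proof}[Proof of Theorem \ref{pure}]
Let $U$ be smooth and $E$-compact, and let $x:\Sigma^jU_+\to\MGL\{n\}$ be a map, with $j\geq0$. It factors through a Thom spectrum $G$ of a virtual bundle on a Grassmannian $\op{Gr}$. The adjoint map
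\[
g:\Sigma^jU_+\wedge G^\vee=\Sigma^j\Th_{U\times\op{Gr}}(\xi)\longrightarrow S^0
\]
has the form considered in Proposition \ref{key}. The image of $x$ in $\EE$-cohomology factors through $g\wedge\EE\{n\}$. So it vanishes whenever the $\EE$-cohomology class of $g$ does. In particular,
\begin{equation}\label{globalclasses}
\MGL^{2n-j,n}(U)\to\EE^{2n-j,n}(U)\quad\text{is zero for } j>0 .
\end{equation}

Now let $x\in\EE^{2n-j,n}(X)$ with $j>0$. It comes from a map $x':\Sigma^jX_+\to\MGL\{n\}\wedge C_Q^{\wedge m}$, for some $E$-anisotropic $Q\subset\pp^a$. It suffices to show that $x'$ vanishes after smashing the target with $\whii$.

Consider the Segre embedding $Q'=Q\times(\pp^a)^\vee\subset\pp^b$. The open subset $Q''=\{(q,\lambda):\lambda(q)\neq0\}$ of $Q'$ is an affine bundle over $Q$, and it lies in an affine chart $\aaa^b\subset\pp^b$. The maps
\[
\op{Cone}(Q''_+\to\aaa^b_+)\longrightarrow\pp^b/Q'\longrightarrow\op{Cone}(Q_+\to S^0)
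\]
show that $C_Q$ is a retract of $\pp^b/Q'$. By purity, $\pp^b/Q'$ is dual to the Thom spectrum of minus the tangent bundle of $U_0=\pp^b\setminus Q'$. So the group containing $x'$ is a retract of a group $\MGL^{2n'-j,n'}(X\times U_0^m)$, compatibly with $\MGL\to\EE$. Since $X\times U_0^m$ is $E$-compact, \eqref{globalclasses} gives $x=0$. Together with Lemma \ref{easy}, this proves the vanishing statement.

By Lemma \ref{easy}, we have surjections $\Ch^n(X)\to\BB^{2n,n}(X)\to\Ch^n_{E/k}(X)$. Let $u\in\Ch^n(X)$ be numerically trivial over $E$. Lift $u$ to $\MBP$ and map the lift to $\MGL_{(p)}$. After multiplying by an integer prime to $p$, we get a class $x\in\MGL^{2n,n}(X)$.

By (A) and Lemma \ref{easy} for the pair $E/E$, the lift of $u$ vanishes over $E$ in $\MBP\wedge\whii_{E/E}$. Hence $x_E$ vanishes in $\MGL\wedge\whii_{E/E}$. By compactness, we can choose $G$ so that $X_{E+}\to G\wedge\whii_{E/E}$ is zero. Then $g_E\wedge\whii_{E/E}=0$, and Proposition \ref{key} applies with $j=0$. Thus $x$ vanishes in $\EE$, and so $u$ vanishes in $\BB$.
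\end{proof}

\section{Local motives as modules}\label{modules}

Let $\cC$ be the category of Chow motives built from the groups $\Ch_{E/k}$. It is rigid and idempotent complete, and it has finite $\Hom$ groups. By definition, it comes with a \emph{faithful} tensor functor
\[
\omega:\cC\longrightarrow\Num(E).
\]
For an additive category $\cP$, we write $\Mod\text{-}\cP$ for the category of additive presheaves of abelian groups on $\cP$.

\begin{proposition}\label{Bm}
The spectrum $\BB$ is an $E_\infty$-ring, and $\HH$ is an $E_\infty$-algebra over it. There is a tensor equivalence $\Mod_\BB\simeq D(\Mod\text{-}\cC)$, under which the compact objects correspond to $K^b(\cC)$. As a $\BB$-module,
\[
\HH\simeq\bigoplus_I\BB\{w_I\}[|I|],
\]
where $I$ runs over the finite sets of non-negative integers.
\end{proposition}

\begin{proof}
As in \cite{BKWX}, consider the $t$-structure on $\whii\wedge\SH(k)$ whose connective part is generated by the Thom spectra of virtual bundles on smooth projective varieties. This part contains the unit and is closed under $\wedge$. The spectrum $\EE$ is connective by construction and coconnective by Theorem \ref{pure}. So $\EE$ and $\BB$ lie in the heart.

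Mapping spaces from connective objects to objects of the heart are discrete. Hence the homotopy commutative multiplication on $\BB$ and the ring map $\BB\to\EE$ have unique $E_\infty$-refinements. Composing with $\EE\to\HH$ makes $\HH$ a $\BB$-algebra.

The modules $\BB\wedge X_+\{n\}$, with $X$ smooth projective, are compact generators of $\Mod_\BB$. By duality and Theorem \ref{pure}, the mapping spectra between them are concentrated in degree zero. By Lemma \ref{easy}(3), extension of scalars to $\HH$ is bijective on these degree zero groups, so composition is the usual composition of correspondences. Thus the generators span $\cC$, and the equivalence follows by Morita theory.

Finally, $\HH=\EE/(p,a_1,a_2,\ldots)$ by (B). By (C), the quotient of $\EE$ by the $a_i$ with $i\neq p^r-1$ is $\BB$ as a $\BB$-module. The remaining elements are zero in $\EE$. So the cone of the $r$-th of them is $\EE\oplus\EE\{p^r-1\}[1]$.
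\end{proof}

For the rest of this section, $P$ is any smooth projective variety. Let $\cP\subset\cC$ be the full subcategory of direct summands of the objects $M(P)\otimes N$, $N\in\cC$. The category $\cD=\hii_P\wedge\Mod_\BB$ is the localizing subcategory generated by $\cP$. Therefore
\[
\cD\simeq D(\Mod\text{-}\cP),
\]
and the tensor functor $\hii_P\wedge-$ is the restriction of presheaves from $\cC$ to $\cP$. In particular, each $N\in\cC$ gives an object of the heart of $\cD$, which we denote by the same letter. The connective part of $\cD$ is generated by $\cP$, so it is closed under $\otimes$.

The augmented \v{C}ech complex of $P$ becomes contractible after tensoring with an object of $\cP$, and $\cP$ is closed under duals. So $N\otimes M(P^{\bullet+1})$ is a projective resolution of the $\cP$-module $N$, and
\begin{equation}\label{cech}
\Ext^d(N,N')=H^d\Hom_\cC\big(N\otimes M(P^{\bullet+1}),N'\big).
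\end{equation}

Put $\Lambda=\hii_P\wedge\HH$. This is a commutative algebra in $\cD$ with underlying object $\bigoplus_IT\{w_I\}[|I|]$, and
\[
\hii_P\wedge\Mod_\HH=\Mod_\Lambda(\cD).
\]
Let $\cD_{gm}$ and $\Mod_\Lambda(\cD)_{gm}$ be the thick subcategories generated by the objects $N$, respectively $\Lambda\otimes N$, for $N\in\cC$. The maps of algebras $T\to\Lambda\to\tau_{\leq0}\Lambda=T$ give tensor functors
\[
\cD_{gm}\stackrel{s}{\longrightarrow}\Mod_\Lambda(\cD)_{gm}\stackrel{\rho}{\longrightarrow}\cD_{gm},\qquad \rho\circ s=\op{id}.
\]

\begin{theorem}\label{compare}
\begin{itemize}
\item[$(1)$] For $N,N'\in\cC$,
\[
\Hom(sN,sN'[i])=\bigoplus_I\Ext^{i+|I|}(N,N'\{w_I\}),
\]
and almost all summands are zero. All $\Hom$ groups in $\Mod_\Lambda(\cD)_{gm}$ are finite.
\item[$(2)$] If $\rho(f)=0$, then $f^{\otimes r}=0$ for some $r$.
\item[$(3)$] The functors $s$ and $\rho$ induce mutually inverse homeomorphisms of Balmer spectra.
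\end{itemize}
\end{theorem}

\begin{proof}
The group $\Hom_\cC(M(Y),M(X)\{b\})$ consists of cycles of dimension $\dim Y-b$, so it is zero for $b>\dim Y$. Given finitely many objects of $\cC$, formula \eqref{cech} thus provides a constant $c$ with the following property. If $N$ is a tensor product of $r\geq1$ of these objects, then
\begin{equation}\label{linear}
\Ext^d(T,N\{w\})=0\quad\text{for } w>c(r+d).
\end{equation}
On the other hand,
\begin{equation}\label{exp}
w_I\geq p^{|I|-1}-1 .
\end{equation}

(1) By duality we may assume $N=T$. A direct sum of objects of the heart placed in distinct degrees is also their product. Also, $\Ext^d(T,-)$ commutes with direct sums in the heart, since the terms of the \v{C}ech resolution are finitely generated. By \eqref{linear} and \eqref{exp}, only finitely many $I$ contribute. This gives the formula. Its terms are finite by \eqref{cech}, and finiteness passes to the thick subcategory.

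(2) By duality we may assume that $f$ has the form $\Lambda\to M$. Since $\rho(f)=0$, it lifts to $\tau_{\geq1}\Lambda\otimes_\Lambda M$. The $r$-th tensor power of $\tau_{\geq1}\Lambda$ over $\Lambda$ is $r$-connective. So $f^{\otimes r}$ lifts to
\[
M_r=\tau_{\geq r}\Lambda\otimes_\Lambda M^{\otimes r}.
\]

The module $M$ is a retract of a finite extension of objects $\Lambda\otimes N_l[e_l]$, with $N_l\in\cC$. Choose $c\geq\max|e_l|$ such that \eqref{linear} holds for the $N_l$. Then $M_r$ is a retract of a finite extension of objects
\[
\bigoplus_{|I|\geq r}N\{w_I\}[e+|I|],
\]
where $N$ is a tensor product of $r$ of the $N_l$, and $|e|\leq cr$. For large $r$ and $|I|\geq r$, inequality \eqref{exp} gives
\[
w_I>c(c+2)|I|\geq c(r+e+|I|).
\]
So $\Hom_\cD(T,M_r)=0$ by \eqref{linear}, and $f^{\otimes r}=0$.

(3) A tensor triangulated functor from a rigid category which detects $\otimes$-nilpotence of morphisms is surjective on spectra \cite[Theorem 1.3]{Ba}. So $\Spc(\rho)$ is surjective. It has the continuous left inverse $\Spc(s)$.
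\end{proof}

\begin{corollary}\label{global}
Let $E/k$ be any flexible pair. The subspace of $\Spc(\DM_{gm}(k;\ff_p))$ formed by the primes containing the motives of all $E$-anisotropic smooth projective varieties is homeomorphic to $\Spc(K^b(\cC))$.
\end{corollary}

\begin{proof}
Take $P=\Spec(k)$. Then $\cD_{gm}=K^b(\cC)$, and $\Mod_\Lambda(\cD)_{gm}$ is the category of compact $\HH$-modules. The latter is the idempotent completion of the Verdier quotient of $\DM_{gm}(k;\ff_p)$ by the thick tensor ideal generated by the motives in question.
\end{proof}

\section{Abelian category of a field extension}\label{abelian}

From now on, $k$ is flexible and $E=k(P)$, where $P$ is smooth, projective and connected. Let $\cA=\cA(E/k)$ be the category of finitely presented $\cP$-modules. Like $\hii_P$, it depends only on $E/k$.

\begin{theorem}[Main Theorem]\label{main}
Let $E/k$ be a finitely generated extension of a flexible field.
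\begin{itemize}
\item[$(1)$] The category $\cA$ is a rigid abelian symmetric tensor category. It has finite $\Hom$ groups, objects of finite length, and enough projectives. The functor $\omega$ factors through a faithful exact tensor functor $\cA\to\Num(E)$.
\item[$(2)$] There are tensor equivalences
\[
\hii_P\wedge\Mod_\BB\simeq D(\Ind\cA),\qquad
\DM(E/k;\ff_p)\simeq\Mod_\Lambda\big(D(\Ind\cA)\big),
\]
where $\Lambda$ is a commutative algebra with underlying object $\bigoplus_IT\{w_I\}[|I|]$.
\item[$(3)$] All $\Hom$ groups in $\DM_{gm}(E/k;\ff_p)$ are finite. For a smooth projective $X$,
\[
\Hom_{\DM(E/k;\ff_p)}\big(M(X),T(w)[2w+i]\big)=
\bigoplus_I H^{i+|I|}\big(\Ch^{w+w_I}_{E/k}(X\times P^{\bullet+1})\big).
\]
\item[$(4)$] The Balmer spectrum of $\DM_{gm}(E/k;\ff_p)$ is homeomorphic to that of the thick subcategory of $D^b(\cA)$ generated by Chow motives.
\end{itemize}
\end{theorem}

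\begin{corollary}
There is a faithful exact tensor functor from $\cA(E/k)$ to the Verlinde category $\op{Ver}_p$ over $\overline{\ff}_p$. In particular, $\cA(E/k)$ is Tannakian for $p=2$ and super-Tannakian for $p=3$.
\end{corollary}

\begin{proof}
A semisimple symmetric tensor category of moderate growth over $\overline{\ff}_p$ has a fiber functor to $\op{Ver}_p$ \cite[Theorem 1.1]{CEO}. This applies to $\Num(E)\otimes\overline{\ff}_p$. Indeed, the endomorphism algebra of $M(X)^{\otimes n}$ is a subquotient of that of the \'etale cohomology of $X^n$, so its dimension grows at most exponentially in $n$.
\end{proof}

\begin{example}
(1) Let $E/k$ be finite Galois with group $\Gamma$. Then $\Ch^*_{E/k}(P^{\bullet+1})$ is the cochain complex of $\Gamma$. Additively, the local motivic cohomology of a point is the tensor product of $H^*(\Gamma,\ff_p)$ with an exterior algebra on classes $r_i$, $i\geq0$, of bi-degree $(1-p^i)[1-2p^i]$. For trivial $\Gamma$ and $p=2$, this agrees with \cite[Section 3]{Iso}.

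(2) Let $P$ be the Severi--Brauer variety of a division algebra of degree $p^n$. Then $\Ch^*_{E/k}(P)=\ff_p$ \cite{Ka}. By the projective bundle theorem, $\Ch^*_{E/k}(P^{m+1})$ is generated by the differences of the hyperplane classes. The resulting complex is the cobar complex of the Hopf algebra $\ff_p[x]/(x^{p^n})$, with $x$ primitive of weight one.
\end{example}

\subsection{The proof of the Main Theorem}

Consider the commutative algebra $A=h(P)$ in $\cC$. Let $\cC_A$ be the idempotent completion of the category of free $A$-modules $A\otimes N$, $N\in\cC$. Its $\Hom$ groups are finite.

The generic point $\eta\in P(E)$ defines a homomorphism $\omega A\to T$, and so a functor $\omega_\eta:\cC_A\to\Num(E)$. On morphisms, this functor restricts a class from $P\times X$ to $X_E$. Hence $\omega_\eta$ is full. The next lemma controls its kernel.

\begin{lemma}\label{nil}
There is a nilpotent ideal $\fm\subset\omega A$ with the following property. If $u:N\to A\otimes N'$ is a morphism of $\cC$ with $\omega_\eta(u)=0$, then $\omega(u)$ factors through $\fm\otimes\omega N'$.
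\end{lemma}

\begin{proof}
We have $\omega A=\prod_Ch(C)$, where $C$ runs over the isotropic connected components of $P_E$. Let $E_C$ be the field of constants of $C$. Choose a zero-cycle $c$ on $C$ whose degree over $E_C$ is $1$ modulo $p$. It defines a retraction $h(C)\to h(\Spec E_C)$ of Chow motives. Let $\fm_C$ be its kernel.

In geometric \'etale cohomology with $\ff_p$-coefficients, $\fm_C$ is the part of positive degree. Homologically trivial morphisms are numerically trivial. So $\fm=\prod_C\fm_C$ is a nilpotent ideal of $\omega A$.

Represent $u$ by a class in $\Ch(P\times X)$ whose restriction $u_\eta$ is numerically trivial. We have to show that
\[
\deg_{E_C}(c^*u\cdot v)=0\quad\text{for all } v\in\Ch(X_{E_C}).
\]
This number is the multiplicity of the push-forward of $u\cdot v$ to $C$. So it equals $\deg_F(u_F\cdot v_F)$, where $F$ is the function field of $C$.

Now $F$ is the function field of a component of $P\times P$, and it contains two copies of $E$. By assumption, it is isotropic over the copy which is the base field of $C$. By Statement \ref{sym}, it is also isotropic over the other copy, from which $u_F$ comes. By Statement \ref{persist}, the class $u_F$ is numerically trivial.
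\end{proof}

\begin{proposition}\label{split}
For every morphism $f$ of $\cC$, the morphism $M(P)\otimes f$ is a direct sum of an isomorphism and a zero morphism.
\end{proposition}

\begin{proof}
Since $M(P)=A\{\dim P\}$, it suffices to treat $A\otimes f$. The category $\cC_A$ is Krull--Schmidt. So $A\otimes f$ is a direct sum of an isomorphism and a morphism $f'$ which lies in the radical. A full functor to a semisimple category kills the radical. Hence $\omega_\eta(f')=0$. By Lemma \ref{nil}, the map of $\omega A$-modules $\varphi=\omega(f')$ vanishes modulo $\fm$.

Since $\Num(E)$ is semisimple, there is a morphism $g$ with $\omega(f)\,g\,\omega(f)=\omega(f)$. This property is inherited by $\omega A\otimes\omega(f)$, and by its direct summand $\varphi$. So $\varphi=\varphi\psi\varphi$ for some map $\psi$ of $\omega A$-modules. Then $\varphi=\varphi(\psi\varphi)^r$ for all $r$. As $\fm$ is nilpotent, $\varphi=0$. Since $\omega$ is faithful, $f'=0$.
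\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f:N\to N'$ be a morphism of $\cC$. By Proposition \ref{split}, the morphism $M(P)\otimes f$ has a kernel $K$, which is a direct summand of $M(P)\otimes N$. So $K\in\cP$. The map $M(P)\to T$ gives a complex
\begin{equation}\label{weak}
K\longrightarrow N\stackrel{f}{\longrightarrow}N' .
\end{equation}

This complex is exact as a sequence of $\cP$-modules. Indeed, let $g:L\to N$ satisfy $fg=0$, with $L\in\cP$. The map $M(P)\otimes L\to L$ has a section, given by the diagonal of $P$. So $g$ factors through $M(P)\otimes g$, which lands in $K$. The complex is also exact after applying $\omega$, since $\omega M(P)\to T$ is split surjective. For the same reasons, $M(P)\otimes N\to N$ is surjective in both senses.

It follows that $\cA$ is an abelian subcategory of $\Mod\text{-}\cP=\Ind\cA$, and that it contains the objects of $\cC$. It also follows that each $V\in\cA$ has a resolution by objects of $\cP$ which stays exact under $\omega$.

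The functor $\omega$ extends to a colimit-preserving tensor functor $\Mod_\BB\to D(\Ind\Num(E))$. This functor takes $\hii_P\wedge\BB$ to the unit, so it restricts to a tensor functor on $\cD$. By the previous paragraph, it takes $\cA$ to $\Num(E)$. Hence it is exact on $\cA$.

Suppose that $V=\op{Coker}(f)$ and $\omega V=0$. The cokernel of $M(P)\otimes f$ is an object of $\cC$ killed by $\omega$, so it is zero. Since $M(P)\otimes N'\to N'$ is surjective, we get $V=0$. Thus $\omega$ is faithful on $\cA$. Consequently, $\cA$ has finite $\Hom$ groups and its objects have finite length.

Every object of $\Ind\cA$ is therefore a union of subobjects from $\cA$. So $\omega$ is $t$-exact and conservative on $\cD$. The tensor product of $D(\Ind\Num(E))$ is $t$-exact, hence so is that of $\cD$. It preserves $\cA$, since an object $V$ of the heart lies in $\cA$ exactly when $\omega V$ has finite length.

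Finally, let $V=\op{Coker}(f)$ for a morphism $f$ of $\cP$, and put $V^\vee=\op{Ker}(f^\vee)$. Exactness of $\otimes$ gives
\[
\Hom(Y\otimes V,Z)=\Hom(Y,V^\vee\otimes Z)\quad\text{for } Y,Z\in\cA .
\]
So $V^\vee$ is dual to $V$, and (1) is proved. Item (2) is now \eqref{localcat} combined with Section \ref{modules}. Items (3) and (4) follow from Theorem \ref{compare} and \eqref{cech}.
\end{proof}

\section{The $J$-invariant of an arbitrary variety}\label{J}

Let $\omega_*:\Ind\Num(E)\to\Ind\cA$ be the right adjoint of $\omega$. It takes all objects to injective ones. The object $\cO=\omega_*T$ is a commutative algebra, and $\omega_*\omega V=\cO\otimes V$ by rigidity.

The point $\eta$ gives a homomorphism $A\to\cO$. It is surjective, because $\omega_\eta$ is full. So $\cO$ belongs to $\cA$.

\begin{definition}
The \emph{$J$-invariant} of $E/k$ is the commutative algebra $J=\omega\cO$ in $\Num(E)$.
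\end{definition}

\begin{proposition}\label{simples}
Suppose that $P$ is geometrically connected. If $V\in\cA$ is simple, then $\omega V$ is simple, and $\cO\otimes V$ is the injective hull of $V$.
\end{proposition}

\begin{proof}
Here $\omega A=T\oplus\fm$. So $J=T\oplus\fn$, where $\fn$ is a nilpotent ideal and a quotient of $\fm$. We first note the following fact.
\begin{itemize}
\item[$(*)$] No simple object $S\in\Num(E)$ is a summand of $\fm^{\otimes r}\otimes S$ with $r\geq1$.
\end{itemize}
Otherwise this would happen for arbitrarily large $r$. But $S$ is a summand of some $M(X)\{a\}$. For $r>2\dim X$, any morphism $M(X)\to\fm^{\otimes r}\otimes M(X)$ is homologically trivial for degree reasons.

Let $S$ be a simple summand of $\omega V$. The $J$-module $\omega\omega_*S$ is a summand of $J\otimes\omega V$, and its reduction modulo $\fn$ is $S$. Hence it is a quotient of $J\otimes S=S\oplus(\fn\otimes S)$.

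By adjunction, $V$ embeds into $\omega_*S$. So if $S\oplus S'$ is a summand of $\omega V$, with $S'$ simple, then $S'$ is a summand of $\fn\otimes S$. By symmetry, $S$ is a summand of $\fn\otimes S'$. This contradicts $(*)$. Thus $\omega V=S$.

The object $\cO\otimes V=\omega_*S$ is injective. By adjunction, $\omega$ takes each of its simple subobjects to $S$. By $(*)$, the object $S$ occurs only once in $\omega\omega_*S$. Hence the socle of $\cO\otimes V$ is $V$.
\end{proof}

\begin{corollary}\label{Jcor}
Let $X$ be a smooth projective geometrically connected variety over any field $k_0$ of characteristic zero, and let $E_0=k_0(X)$. There is a canonical quotient algebra $J(X)$ of $h(X_{E_0})$ in $\Num(E_0)$, depending only on $E_0/k_0$, with the following properties.
\begin{itemize}
\item[$(1)$] For every smooth projective $Y$ with a morphism $Y\to X$, there is a numerical motive $W$ such that $h(Y_{E_0})\cong J(X)\otimes W$.
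\item[$(2)$] $J(X)=T$ if and only if $X$ is isotropic.
\end{itemize}
\end{corollary}

\begin{proof}
Put $k=k_0(t_1,t_2,\ldots)$ and $P=X_k$. The functor $\Num(E_0)\to\Num(E)$ is fully faithful, and its image is closed under summands. So we may work over $k$.

The motive $M(Y)$ is a summand of $M(Y\times P)$, so it is projective in $\cA$. Hence $h(Y)$ is injective. By Proposition \ref{simples}, it is the tensor product of $\cO$ with its socle. Applying $\omega$, we get (1).

Further, $J=T$ if and only if $T$ is injective, that is, if and only if $M(P)\to T$ splits in $\cA$. Since $h(P)\in\cP$, we have $\Hom_\cA(T,M(P))=\Hom_\cC(h(P),T)$. So a splitting is given by a zero-cycle on $P$ of degree $1$ modulo $p$.
\end{proof}

For $Y=X$, item (1) is the analogue of the factorization of Poincar\'e polynomials of generically split flag varieties in \cite{PSZ}.

\section{Auxiliary results}\label{aux}

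In Subsections \ref{gp} and \ref{spheres}, $E/k$ is any flexible pair.

\subsection{General position results}\label{gp}

The first statement is a form of the Lefschetz argument of \cite[Section 6]{Iso}.

\begin{statement}\label{generic}
Let $W$ be a projective $k$-scheme with a line bundle $L$. Let $Y$ be the intersection of $n$ generic members of a base point free linear system of sections of $L$. Suppose that $p$ divides $\deg(c_1(L)^n\cap v)$ for all $v\in\CH_n(W_E)$. Then $Y$ is $E$-anisotropic.
\end{statement}

\begin{proof}
Let the data be defined over $k_0(t_1,\ldots,t_m)$, and put $F=E_0(t_1,\ldots,t_m)$. Let $\aaa^s$ be the space of $n$-tuples of sections in our system. The incidence scheme in $W_F\times\aaa^s$ is a vector bundle over $W_F$. Let $Y'$ be its generic fiber over $\aaa^s$.

By homotopy invariance and localization, the map $\CH_n(W_F)\to\CH_0(Y')$ is surjective. The image of $v$ has degree $\deg(c_1(L)^n\cap v)$. So $Y'$ is anisotropic. Finally, $Y_E$ is obtained from $Y'$ by a purely transcendental extension.
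\end{proof}

\begin{statement}\label{support}
Let $i:Y\to W$ be a closed embedding of $k$-schemes of finite type, with $Y$ $E$-anisotropic. For any $R\in\SH(k)$, the $R\wedge\whii$-cohomology of $W$ with supports in $Y$ is zero.
\end{statement}

\begin{proof}
Stratify $Y$ by smooth connected varieties. Each stratum has an $E$-anisotropic smooth compactification $Q$, and the pull-back of $\whii_Q$ to the stratum is zero. By localization, the pull-back $\whii|_Y$ is zero. Since $\whii$ is a filtered colimit of dualizable objects, we get $i^!(R\wedge\whii)=i^!R\wedge\whii|_Y=0$.
\end{proof}

The class of $E$-compact schemes is closed under products and under removing $E$-anisotropic closed subsets. A scheme projective over an $E$-compact one is $E$-compact.

\begin{statement}\label{affine}
Every $E$-compact scheme $U$ contains an affine open subscheme with $E$-anisotropic complement.
\end{statement}

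\begin{proof}
After blowing up the boundary, we may assume that it is a Cartier divisor in a projective scheme $\overline U$. A generic hypersurface section $H\subset\overline U$ of degree $p$ is $E$-anisotropic. The scheme $U\setminus H$ is the complement of a Cartier divisor in the affine scheme $\overline U\setminus H$, so it is affine.
\end{proof}

\subsection{Maps to spheres}\label{spheres}

Let $\HH_E=H\ff_p\wedge\whii_{E/E}\in\SH(E)$ denote the isotropic motivic cohomology spectrum over $E$.

\begin{proposition}\label{key}
Let $U$ be a smooth $E$-compact variety with a virtual bundle $\xi$. Let $g:\Sigma^j\Th_U(\xi)\to S^0$ be a map in $\SH(k)$, with $j\geq0$. If $j=0$, assume that $g_E$ vanishes in $\HH_E$-cohomology. Then $g$ vanishes in $\EE$-cohomology.
\end{proposition}

We will use two facts about the affine quadric
\[
\mathsf Q_{2n}=\Big\{\sum_{i=1}^nx_iy_i=z(1-z)\Big\}\subset\aaa^{2n+1}.
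\]
\begin{itemize}
\item[(D)] The subvariety $Z=\{x=0,\ z=0\}\cong\aaa^n$ has trivial normal bundle and $\aaa^1$-contractible complement \cite{ADF}. So $\mathsf Q_{2n}\simeq S^{2n,n}$. In any oriented theory, the canonical generator of the cohomology of this sphere corresponds to $\theta=[Z]$.
\item[(E)] For smooth affine $U$, the simplicial set $\Hom(U\times\Delta^\bullet,\mathsf Q_{2n})$ computes the space of maps from $U$ to $\mathsf Q_{2n}$ in the unstable motivic homotopy category \cite[Section 4.2]{AHW}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{key}]
\textbf{Step 1: passing to an unstable map.}
By Statements \ref{support} and \ref{affine}, we may assume that $U$ is affine. Then $\xi=[V]-n$ for a vector bundle $V$. By compactness, after adding trivial summands to $V$, the map $g$ comes from a pointed map $S^j\wedge\Th(V)\to\mathsf Q_{2n}$, with $n\geq2$.

The map $S^j\times\pp(V\oplus1)\to S^j\wedge\Th(V)$ is injective on the reduced cohomology of any oriented theory. Replace $U$ by an affine open subset of $\pp(V\oplus1)$ with $E$-anisotropic complement. We obtain a map of motivic spaces
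\[
\gamma:S^j\times U\longrightarrow\mathsf Q_{2n},
\]
with $U$ smooth, affine and $E$-compact. We have to show that $\gamma^*\theta=0$ in $\EE$-cohomology.

For each vertex $v$ of $S^j$, the class $\gamma_v^*\theta$ vanishes in $\HH_E^{2n,n}(U_E)$. For $j=0$ this follows from our assumption. For $j>0$ it holds because $S^j$ is connected and $\gamma$ is constant over the base point.

\smallskip\noindent
\textbf{Step 2: passing to a morphism from an $E$-compact scheme.}
By (E) and simplicial approximation, $\gamma$ is represented by compatible morphisms $U\times\Delta^\sigma\to\mathsf Q_{2n}$. Here $\sigma$ runs over the simplices of a finite triangulation $K$ of $S^j$.

Consider the projective space with coordinates $u_v$ indexed by the vertices of $K$. Let $\pp^\sigma$ be the coordinate subspace spanned by $\sigma$. Thus $\Delta^\sigma\subset\pp^\sigma$ is the complement of the hyperplane $\sum u_v=0$. Choose generic coefficients $b_v$, and let $\Delta^\sigma_\circ\subset\pp^\sigma$ be the complement of the $E$-anisotropic hypersurface $\sum b_vu_v^p=0$. Put
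\[
K_{\rm aff}=\bigcup_\sigma\Delta^\sigma,\qquad
\overline K=\bigcup_\sigma\pp^\sigma,\qquad
K_\circ=\bigcup_\sigma\Delta^\sigma_\circ .
\]

Our morphisms glue to a morphism $U\times K_{\rm aff}\to\mathsf Q_{2n}$. The formula $(u_v)\mapsto(b_vu_v^p)$ defines a morphism $K_\circ\to K_{\rm aff}$, which takes $\Delta^\sigma_\circ$ to $\Delta^\sigma$. Composing, we get a morphism
\[
\varphi:W=U\times K_\circ\longrightarrow\mathsf Q_{2n},
\]
and $W$ is $E$-compact.

We claim that the pull-back from $U\times K_{\rm aff}$ to $W$ is injective on $\EE$-cohomology. By descent for closed covers, the cohomology spectra of $U\times K_{\rm aff}$, $U\times\overline K$ and $W$ are the limits over $\sigma$ of those of $U\times\Delta^\sigma$, $U\times\pp^\sigma$ and $U\times\Delta^\sigma_\circ$. All our maps commute with the projections to $U$. So these three limits receive compatible maps from the limit of the constant diagram, which is the cohomology spectrum $\EE(S^j\times U)$.

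The map $\EE(S^j\times U)\to\EE(U\times K_{\rm aff})$ is an equivalence by homotopy invariance. Hence the map $\EE(S^j\times U)\to\EE(U\times\overline K)$ is split injective. Finally, $\EE(U\times\overline K)=\EE(W)$ by Statement \ref{support}. This proves the claim. It remains to show that $\varphi^*\theta=0$.

\smallskip\noindent
\textbf{Step 3: passing to a power of a divisor.}
Let $\pi:B\to\mathsf Q_{2n}$ be the blow-up of $Z$. Let $\iota:D\to B$ be the exceptional divisor, and put $L=O(D)$. Since the normal bundle of $Z$ is trivial, the excess intersection formula gives, in any oriented theory,
\begin{equation}\label{power}
\pi^*\theta=\iota_*c_{n-1}\big(O^n/O(-1)\big)=(-1)^{n-1}c_1(L)^n .
\end{equation}

In $\SH(\mathsf Q_{2n})$, the composition of the unit $\MGL\to\pi_*\MGL$ with the Gysin map is multiplication by $\pi_*(1)$. This element is invertible, since it differs from $1$ by a multiple of $\theta$, and $\theta^2=0$. So the unit is split injective.

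By proper base change and the projection formula, the map $W'=W\times_{\mathsf Q_{2n}}B\to W$ is injective on $\EE$-cohomology. By \eqref{power}, it now suffices to show that $c_1(L)^n=0$ in $\EE^{2n,n}(W')$.

\smallskip\noindent
\textbf{Step 4: the generic intersection.}
The scheme $W'$ is $E$-compact. We can choose a projective compactification $\overline W$ of it, with $E$-anisotropic boundary, to which $L$ extends. To do this, write $L$ as a difference of very ample bundles and take the closure of the graph of the corresponding maps to projective spaces.

We claim that $p$ divides $\deg(c_1(L)^n\cap[V])$ for every integral subvariety $V\subset\overline W_E$ of dimension $n$. This is clear if $V$ lies in the boundary. Otherwise, let $V'$ be a resolution of $V$, and let $V_\circ\subset V'$ be the preimage of $W'_E$. The complement of $V_\circ$ is anisotropic.

Since $V_\circ$ is irreducible, its map to $\mathsf Q_{2n}$ factors through $U_E\times\Delta^\sigma$ for some $\sigma$. By homotopy invariance and the last paragraph of Step 1, the pull-back of $\theta$ to this scheme vanishes in $\HH_E$-cohomology. By \eqref{power} and Statement \ref{support}, the class $c_1(L)^n$ is therefore zero in
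\[
\HH_E^{2n,n}(V_\circ)=\HH_E^{2n,n}(V').
\]
By Lemma \ref{easy}(1), its degree is divisible by $p$. This proves the claim.

Choose a very ample bundle $L'$ on $\overline W$ such that $L''=L\otimes L'^{\otimes p}$ is very ample. In $\EE$-cohomology we have $c_1(L'^{\otimes p})=0$, since this class is the pull-back of the class of an $E$-anisotropic hypersurface. Hence $c_1(L)^n=c_1(L'')^n$.

The latter class is supported on the intersection $Y$ of $n$ generic members of $|L''|$. By the claim and Statement \ref{generic}, the scheme $Y$ is $E$-anisotropic. So the class vanishes by Statement \ref{support}.
\end{proof}

\subsection{Isotropic extensions}

\begin{statement}\label{persist}
Let $F'/F$ be an isotropic finitely generated extension, and let $X$ be smooth projective over $F$. If $u\in\Ch(X)$ is numerically trivial, then so is $u_{F'}$.
\end{statement}

\begin{proof}
Let $Y$ be a smooth model of $F'$ with a closed point $y$ of degree prime to $p$. A class $v\in\Ch(X_{F'})$ of complementary dimension extends to $X\times Y$. The push-forward of $u\cdot v$ to $Y$ is $m[Y]$, where $m=\deg(u_{F'}\cdot v)$. Restricting to $y$ and pushing forward to $\Spec F$, we get
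\[
m\deg(y)=\deg\big(u\cdot\op{tr}_{F(y)/F}(v_y)\big)=0 .\qedhere
\]
\end{proof}

\begin{statement}\label{sym}
Let $P$ be a smooth connected variety over a field $k$, and let $C$ be a connected component of $P\times P$. If $k(C)$ is isotropic over $k(P)$ with respect to one projection, then it is isotropic with respect to the other.
\end{statement}

\begin{proof}
Choose a finite Galois extension $k'/k$, with group $\Gamma$, such that the components of $P_{k'}$ are geometrically connected. They form a transitive $\Gamma$-set $\Omega$, and $C$ corresponds to a $\Gamma$-orbit in $\Omega\times\Omega$.

Fix $a\in\Omega$ and a Sylow $p$-subgroup $S$ of its stabilizer, and put $F=(k')^S$. The elements $b\in\Omega^S$ correspond to the geometrically connected components $P_b$ of $P_F$. The group $S$ is a Sylow subgroup in the stabilizer of each such $b$. Hence $F(P_b)$ has degree prime to $p$ over $k(P)$. Also, by Sylow's theorem, the normalizer $N_\Gamma(S)$ acts transitively on $\Omega^S$.

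For $b,b'\in\Omega^S$, write $b\leq b'$ if $P_{b'}$ is isotropic over $F(P_b)$. This relation is reflexive and transitive, and it is invariant under $N_\Gamma(S)$. So all the sets $\{b':b\leq b'\}$ have the same cardinality. Therefore $b\leq b'$ implies $b'\leq b$.

The other components of $P_F$ have fields of constants of degree divisible by $p$. So they stay anisotropic over $F(P_a)$. Thus, if $C$ is isotropic over the first factor, its orbit contains a pair $(a,b)$ with $b\in\Omega^S$ and $a\leq b$. Then $b\leq a$, which shows that $C$ is isotropic over the second factor.
\end{proof}

\end{document}
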